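\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}
\begin{frontmatter}

\title{Normalized Power Priors for Multiple Historical Studies:\\ Exact Limits and a Minimax Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With several historical studies, the normalized power prior gives each study its own power parameter, so that compatible studies can be used and the others discarded. How to choose the initial prior of these parameters has been an open question. We answer it in the minimax sense and show that even the best choice falls short. Consider a normal mean, a current sample of size $n$, and $m$ historical studies of size $N\ge n$, of which a fraction $\varepsilon$ is corrupted. We determine the exact order of the smallest posterior risk over all initial priors. Apart from explicit logarithmic factors it is $n^{-1/2}\{\varepsilon+(\varepsilon n/N)^{1/3}\}$, whereas the minimax rate is $N^{-1/2}(\varepsilon+m^{-1/2})$.

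We also derive the limiting posterior in models with concave log-likelihoods, for every configuration of compatible and conflicting studies. Under the usual beta priors, a conflicting study is never discarded when a compatible one is present. Two studies that are harmless separately can together push the type I error arbitrarily close to one. The cause is the single scale factor shared by all studies. Normalizing each study separately still obeys the likelihood principle, discards conflicting studies, and attains the minimax rate without tuning.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A new trial is often preceded by several studies of the same control treatment. Some of them describe the current population well, while others differ in eligibility criteria, standard of care or measurement. The analyst rarely knows which are which. A useful informative prior should draw on the first group without being distorted by the second.

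The power prior of Ibrahim and Chen (2000) discounts a historical likelihood by an exponent $\delta\in[0,1]$. For a random $\delta$, Duan et al.\ (2006) and Neuenschwander et al.\ (2009) showed that a scale factor is needed to respect the likelihood principle. Ye et al.\ (2022) studied the resulting {\em normalized power prior} and proved that it minimizes a weighted Kullback--Leibler divergence. For a single historical study, its large-sample behavior is now well understood. The posterior of $\delta$ collapses to zero under a fixed conflict and stays spread out under agreement (Pawel et al., 2023; Shen et al., 2023).

For $m$ studies, the standard formulation uses one exponent per study and one scale factor for the whole product (Duan et al., 2006; Gravestock and Held, 2019; Ye et al., 2022). It is meant to accommodate heterogeneity among the studies. Later work has concentrated on the initial prior of the exponents. Banbeta et al.\ (2019) made the exponents dependent, and Shen et al.\ (2024) tied them to a hierarchical model. The latter authors list as unanswered the question of which initial prior is optimal for borrowing appropriately from each study.

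This article makes three contributions. First, we settle that question for the normal mean under a minimax criterion. Theorem~\ref{th:cube} gives the exact order of the best risk over all initial priors, together with a prior that attains it. This risk obeys a cube-root law and is polynomially larger than the minimax rate, even when only one study is corrupted. Second, Theorem~\ref{th:limit} gives the limiting posterior in general concave models. It shows that the single-study picture is misleading: the exponent of a conflicting study may tend to zero while its influence persists. Third, Theorems~\ref{th:sw}, \ref{th:two} and \ref{th:swlimit} show that both defects disappear when the studies are normalized one at a time.

The study-wise normalization is not itself new. A version of it is used in the R package {\tt hdbayes}, where it is motivated by computational convenience (Chen et al., 2026), and its product form resembles the multisource exchangeability models of Kaizer et al.\ (2018). Outlier rejection by heavy-tailed location models goes back to Dawid (1973) and O'Hagan (1979); see Marusic et al.\ (2025) for recent theory. Our minimax benchmark is the classical one for contamination (Huber, 1964; Chen et al., 2018). Limits on multi-source adaptation that apply to all estimators are studied by Chakraborty and Maity (2026). The limits proved here are of a different kind, since they arise from the normalization and can be avoided.

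\section{Normalized Power Priors for Multiple Historical Studies}

\subsection{Two Normalizations}

Let $\theta\in\Theta\subset\R^p$ have initial prior $\pi_0$, and let $L_1,\dots,L_m$ be the historical likelihoods. For $\delta\in[0,1]^m$ write $|\delta|=\sum_j\delta_j$ and
\[
C(\delta)=\int\prod_{j=1}^m L_j(\theta)^{\delta_j}\pi_0(\theta)\,d\theta,\qquad
C_j(\delta_j)=\int L_j(\theta)^{\delta_j}\pi_0(\theta)\,d\theta .
\]
Given an initial prior $Q$ for $\delta$, the standard construction is
\begin{equation}\label{eq:global}
\pi_Q(\theta)=\pi_0(\theta)\int\frac{\prod_j L_j(\theta)^{\delta_j}}{C(\delta)}\,Q(d\delta).
\end{equation}
We call it the {\em globally normalized} power prior. The measure $Q$ may be independent, hierarchical, ordered or discrete, and it may depend on the sample sizes. It may not depend on the observations. Given densities $q_j$ on $[0,1]$, the {\em study-wise normalized} power prior is
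\begin{equation}\label{eq:sw}
\pi_{\SW}(\theta)\propto\pi_0(\theta)\prod_{j=1}^m g_j(\theta),\qquad
g_j(\theta)=\int_0^1\frac{L_j(\theta)^{\delta}}{C_j(\delta)}\,q_j(\delta)\,d\delta .
\end{equation}
Neither prior changes when an $L_j$ is multiplied by a constant, and the two agree for $m=1$.

Both priors have the same conditional law of $\theta$ given $\delta$. Under (\ref{eq:global}), however, the historical data leave the law of $\delta$ unchanged. This is the hypothesis of the optimality theorem of Ye et al.\ (2022, Theorem 3.1). Under (\ref{eq:sw}), they reweight the law of $\delta$ by $C(\delta)/\prod_jC_j(\delta_j)$, which measures how well the historical studies agree with one another.

\subsection{Normal Population}\label{sec:normal}

Let the current and historical sample means be independent, with
\[
X\sim N_p(\theta,n^{-1}I),\qquad Y_j\sim N_p(\theta,N^{-1}I),\quad j=1,\dots,m,
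\]
and take $\pi_0\equiv1$. Put $\bar Y_\delta=\sum_j\delta_jY_j/|\delta|$. Then $\pi_Q$ is the $Q$-mixture of the laws $N_p(\bar Y_\delta,(N|\delta|)^{-1}I)$. We allow any measure $Q$ on $[0,1]^m\setminus\{0\}$ with $0<\int|\delta|^{p/2}dQ<\infty$, which is exactly the condition for a proper posterior.

For the study-wise prior we take every $q_j$ uniform, so that
\begin{equation}\label{eq:g}
\pi_{\SW}(\theta)\propto\prod_{j=1}^m g\{\sqrt N(\theta-Y_j)\},\qquad
g(t)=\int_0^1\delta^{p/2}e^{-\delta\|t\|^2/2}d\delta .
\end{equation}
Here the reweighting factor contains $\exp(-N\sum_j\delta_j\|Y_j-\bar Y_\delta\|^2/2)$. Global normalization therefore amounts to ignoring a weighted form of Cochran's heterogeneity statistic.

To model unreliable studies, suppose that up to $k$ of the $Y_j$ are replaced by arbitrary vectors. The choice of studies and of replacements may depend on $\theta$ and on $Y_1,\dots,Y_m$, but not on $X$. The {\em posterior risk} of a prior $\pi$ built from the reported values is
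\[
\Risk_k(\pi)=\sup E\int\|\vartheta-\theta\|\,\pi(\vartheta\mid\text{data})\,d\vartheta,
\]
where the supremum is over $\theta$ and over all such replacements. We write $\bar\Risk_k(\pi)$ for the corresponding supremum of $E\|\hat\theta-\theta\|$, where $\hat\theta$ is the posterior mean. Thus $\bar\Risk_k\le\Risk_k$.

\section{Optimality Properties of the Two Normalizations}\label{sec:opt}

Throughout this section, $c$, $C$ and the constants implied by $\asymp$ are positive and depend only on $p$ unless stated otherwise. All proofs are in \ref{app}.

\subsection{The Best Initial Prior under Global Normalization}

\begin{thm}\label{th:cube}
Let $N\ge n$, $1\le k\le m/2$, $\varepsilon=k/m$ and $L=\log\{eN/(\varepsilon n)\}$.
\begin{itemize}
\item[(a)] The smallest posterior risk over all initial priors satisfies
\[
\inf_Q\Risk_k(\pi_Q)\asymp\frac1{\sqrt n}\left\{\varepsilon\sqrt{\log(e/\varepsilon)}+\Big(\frac{\varepsilon n}{N}\Big)^{1/3}L^{1/6}\right\}.
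\]
This order is attained when $Q$ is uniform on the vectors with $s$ ones and $m-s$ zeros, where
\[
s=\max\Big\{1,\Big\lfloor\tfrac12\{n/(\varepsilon^2NL)\}^{1/3}\Big\rfloor\Big\}.
\]
\item[(b)] For every $Q$, the posterior mean satisfies
\[
\bar\Risk_k(\pi_Q)\ge\frac c{\sqrt n}\Big\{\varepsilon+\sqrt{\varepsilon n/N}\Big\}.
\]
\end{itemize}
Both lower bounds hold even if the corrupted studies are ordinary normal samples with a common shifted mean.
\end{thm}

The cube root comes from a conflict between two errors. A prior that pools $s$ studies has spread $(sN)^{-1/2}$. It includes a corrupted study with probability about $s\varepsilon$. If that study is displaced by about $s/\sqrt n$, the pooled mean moves by about $1/\sqrt n$, which the current data cannot detect. The other historical studies could expose the displacement, but (\ref{eq:global}) never compares them. Balancing $(sN)^{-1/2}$ against $s\varepsilon/\sqrt n$ gives the exponent $1/3$. The lower bound shows that fractional weights, dependence and atoms cannot improve on this balance.

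\subsection{Minimaxity of Study-Wise Normalization}

\begin{thm}\label{th:sw}
Let $\gamma>0$, $0\le k\le(1/2-\gamma)m$ and
\[
r_k=\frac1{\sqrt{mN}}+\frac k{m\sqrt N}.
\]
Then $\Risk_k(\pi_{\SW})\le Cr_k$, where $C$ depends only on $p$ and $\gamma$. If $N\ge n$, every estimator has maximal risk at least $cr_k$.
\end{thm}

The prior (\ref{eq:g}) uses neither $k$ nor $n$, while the competing $Q$ in Theorem~\ref{th:cube} may use both. Table~\ref{ta} compares the rates. A single corrupted study already changes the exponent of $m$. Moreover, the risk under global normalization does not vanish as the historical studies become infinitely precise, although the uncorrupted majority then determines $\theta$ exactly.

\begin{table}[ht]
\centering
\caption{Order of the posterior risk in units of $n^{-1/2}$, ignoring logarithms.}\label{ta}
\begin{tabular}{lcc}
\toprule
Setting & Global normalization, best $Q$ & Study-wise normalization\\
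\midrule
$N=n$, $k=1$ & $m^{-1/3}$ & $m^{-1/2}$\\
$N=n$, $k=\varepsilon m\ge\sqrt m$ & $\varepsilon^{1/3}$ & $\varepsilon$\\
$N/n\to\infty$, $k=\varepsilon m$ & $\varepsilon$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

Theorem~\ref{th:sw} assumes that most studies are sound. Protection against a bias shared by all of them is obtained by one more discounting step. Treat a draw from $\pi_{\SW}$ as the estimate from a single study of size $mN$, and apply the ordinary normalized power prior to it. This gives
\[
\pi^\dagger(\theta)\propto\int g\{\sqrt{mN}(\theta-\mu)\}\,\pi_{\SW}(\mu)\,d\mu .
\]

\begin{thm}\label{th:two}
Let $N\ge n$.
\begin{itemize}
\item[(a)] Under the conditions of Theorem~\ref{th:sw}, $\Risk_k(\pi^\dagger)\le Cr_k$ with $C=C(p,\gamma)$.
\item[(b)] If all studies may be corrupted, $\Risk_m(\pi^\dagger)\le C\{n^{-1}\log(emN/n)\}^{1/2}$.
\item[(c)] Suppose an estimator has maximal risk at most $Ar_0$ for $k=0$. If $mN/n$ exceeds a constant depending on $A$, its maximal risk for $k=m$ is at least $c\{n^{-1}\log(emN/n)\}^{1/2}$.
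\end{itemize}
\end{thm}

Thus one prior, free of tuning parameters, is rate optimal when a minority of the studies is corrupted and pays the smallest possible order of price when all are. Part (c) is a constrained risk argument in the manner of Brown and Low (1996).

\section{Posterior Behavior of the Two Normalizations}\label{sec:limit}

\subsection{The Limiting Posterior under Global Normalization}

We now leave the normal model, fix $m$, and let all sample sizes grow in proportion to $n$. Let $\Theta$ be open and convex, and let $\theta^*$ be the current parameter. Denote the current log-likelihood by $\ell$ and put $\ell_j=\log L_j$. We assume the following.
\begin{itemize}
\item[(C1)] The functions $\ell$ and $\ell_j$ are concave and twice continuously differentiable. On a ball around $\theta^*$, the matrices $-\nabla^2\ell/n$ and $-\nabla^2\ell_j/n$ converge uniformly in probability to continuous functions. Their values $J$ and $J_j$ at $\theta^*$ are positive definite.
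\item[(C2)] For some fixed $u_j\in\R^p$, the vectors $Z=n^{-1/2}\nabla\ell(\theta^*)$ and $Z_j=n^{-1/2}\{\nabla\ell_j(\theta^*)-nu_j\}$ are $O_P(1)$.
\item[(C3)] The initial prior $\pi_0$ is a bounded continuous probability density with $\pi_0(\theta^*)>0$. Also $\sup\ell_j-\ell_j(\theta^*)=O_P(n)$ and $\sup\ell_j-\log C_j(1)=o_P(n)$.
\end{itemize}
These conditions cover regular exponential families in their natural parameters, such as the Bernoulli and multinomial models with beta and Dirichlet priors. They also cover generalized linear models with canonical links and regular designs. Study $j$ is {\em compatible} if $u_j=0$ and {\em conflicting} otherwise.

The limit is governed by the polytope of weights for which the conflicts cancel,
\[
F=\Big\{\delta\in[0,1]^m:\ \sum_j\delta_ju_j=0\Big\}.
\]
Let $S$ be the set of $j$ such that $\delta_j>0$ for some $\delta\in F$, and let $V$ be the span of $\{u_j:j\in S\}$. In an exponential family, $u_j$ is a positive multiple of $\mu_j-\mu^*$, the difference between the historical and current mean parameters. There $F\ne\{0\}$ exactly when $\mu^*$ lies in the convex hull of the $\mu_j$. Our condition on $Q$ is as follows.
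\begin{itemize}
\item[(C4)] $Q$ has a probability density $\tilde q(\delta)\prod_{j\notin S}\delta_j^{a_j-1}$, where $a_j>0$ and $\tilde q$ is continuous on $[0,1]^m$ and not identically zero on $F$.
\end{itemize}
Independent beta priors with both shape parameters at least one, including the uniform prior, satisfy (C4) in every configuration.

Put $H_\delta=\sum_j\delta_jJ_j$ and $Z_\delta=\sum_j\delta_jZ_j$. Let $f(h\mid\delta,t)$ be the density of $N_p(H_\delta^{-1}(Z_\delta+t),H_\delta^{-1})$. If $F=\{0\}$, set $K\equiv1$. Otherwise set
\begin{equation}\label{eq:K}
K(h)=\int_F\int_V\int_{(0,\infty)^{S^c}}
f\Big(h\ \Big|\ \delta,\ v+\sum_{j\notin S}s_ju_j\Big)\prod_{j\notin S}s_j^{a_j-1}\,ds\,dv\,\tilde q(\delta)\,d\delta .
\end{equation}
Here $d\delta$ and $dv$ are the Lebesgue measures of the dimensions of $F$ and $V$. An integral over a zero-dimensional space is omitted.

\begin{thm}\label{th:limit}
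Assume (C1)--(C4) and use the prior (\ref{eq:global}). The total variation distance between the posterior of $h=\sqrt n(\theta-\theta^*)$ and the law with density proportional to
\[
\exp(Z'h-h'Jh/2)\,K(h)
\]
tends to zero in probability.
\end{thm}

When $F\neq\{0\}$, the proof shows that the exponent of a study outside $S$ is of order $n^{-1/2}$. It does tend to zero. But its log-likelihood has slope of order $\sqrt n$ in $h$, so the study leaves behind a linear tilt $s_ju_j'h$ of unknown size and known direction. The exponents of studies in $S$ do not tend to zero, even if these studies are conflicting.

\subsection{Consequences for Borrowing and Type I Error}

\noindent\emph{\textbf{Result 1.}} Suppose that at least one study is compatible and at least one is conflicting. Then the posterior stays at a positive total variation distance, in probability, from the posterior obtained by applying (\ref{eq:global}) to the compatible studies alone.

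Indeed, (\ref{eq:K}) gives $\int K=\infty$ in this case, whereas $K$ is a probability density when all studies are compatible. The two limit laws are therefore distinct for every value of the scores. Their distance is continuous in the scores, which are tight.

\smallskip
\noindent\emph{\textbf{Result 2.}} Suppose that every vector in $\R^p$ is a nonnegative combination of the $u_j$. Then the limiting posterior is $N_p(J^{-1}Z,J^{-1})$, the same as without borrowing.

Here $S=\{1,\dots,m\}$ and $V=\R^p$, so $K$ is constant. For a scalar parameter, one outlying study on each side thus erases the benefit of any fixed number of compatible studies.

\smallskip
The next result concerns a regular one-parameter exponential family with $m=2$ and uniform initial priors for the exponents. Study 1 has size $\lfloor\rho n\rfloor$ and is drawn from the current population. Study 2 has size proportional to $n$ and any fixed larger mean. We reject $\theta\le\theta^*$ when its posterior probability is below $\alpha<1/2$. Let $\alpha(\rho)$ be the limiting rejection probability at $\theta^*$.

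\smallskip
\noindent\emph{\textbf{Result 3.}} The function $\alpha(\rho)$ does not depend on the size of the conflict. It satisfies
\[
\alpha(\rho)>\alpha\quad\text{for every }\rho>0,\qquad \alpha(\rho)\to1\quad\text{as }\rho\to\infty .
\]
With study 2 alone, the limiting type I error is $\alpha$. With study 1 alone, it is below $\alpha$ for all large $\rho$.

\smallskip
In this example the outlying study turns the compatible one into a lower bound for $\theta$. Moving the outlier further away does not help.

\subsection{The Limiting Posterior under Study-Wise Normalization}

\begin{thm}\label{th:swlimit}
Assume (C1)--(C3) and use the prior (\ref{eq:sw}), where $q_j$ is a $\mathrm{Beta}(a_j,b_j)$ density with $a_j>0$ and $b_j\ge1$. Then the conclusion of Theorem~\ref{th:limit} holds with $K$ replaced by $\prod_{j:u_j=0}K_j$, where $K_j$ is the $q_j$-mixture over $\delta$ of the $N_p(J_j^{-1}Z_j,(\delta J_j)^{-1})$ densities.
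\end{thm}

Every conflicting study disappears from this limit. No assumption is made on the number or the positions of such studies.

\section{Summary and Discussion}

The scale factor of the normalized power prior was introduced to remove arbitrary constants from the likelihood. With several studies, a single scale factor also removes the evidence about their mutual agreement. The weights must then be learned from the current data alone. Theorem~\ref{th:cube} gives the exact order of what this costs under the best initial prior, and Theorem~\ref{th:limit} describes its effect on inference under the usual ones. One scale factor per study removes the constants and keeps the evidence. We therefore recommend (\ref{eq:sw}) over (\ref{eq:global}) when the aim is to separate compatible studies from conflicting ones. It also requires only $m$ functions of one variable in place of one function of $m$ variables.

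The results have limits. The finite-sample theorems concern normal summaries with known covariance and equal historical sample sizes, and their constants depend on $p$. For other models we have proved only the asymptotic statements of Section~\ref{sec:limit}. Finally, study-wise normalization does not control the type I error under arbitrary local drift. Such control typically excludes any gain in power (Kopp-Schneider et al., 2020).

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anderson, T.W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. {\em Proc. Amer. Math. Soc.} 6, 170--176.
\item Banbeta, A., van Rosmalen, J., Dejardin, D., Lesaffre, E. (2019). Modified power prior with multiple historical trials for binary endpoints. {\em Stat. Med.} 38, 1147--1169.
\item Brown, L.D., Low, M.G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. {\em Ann. Statist.} 24, 2524--2535.
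\item Chakraborty, A., Maity, S. (2026). The statistical cost of adaptation in multi-source transfer learning. arXiv:2605.09471.
\item Chen, M., Gao, C., Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. {\em Ann. Statist.} 46, 1932--1960.
\item Chen, X., Braga Santos, E., Ibrahim, J.G., Carvalho, L.M., Alt, E.M. (2026). From priors to performance: enhancing statistical efficiency with Bayesian dynamic borrowing. arXiv:2609.13976.
\item Dawid, A.P. (1973). Posterior expectations for large observations. {\em Biometrika} 60, 664--667.
\item Duan, Y., Ye, K., Smith, E.P. (2006). Evaluating water quality using power priors to incorporate historical information. {\em Environmetrics} 17, 95--106.
\item Gravestock, I., Held, L. (2019). Power priors based on multiple historical studies for binary outcomes. {\em Biom. J.} 61, 1201--1218.
\item Huber, P.J. (1964). Robust estimation of a location parameter. {\em Ann. Math. Statist.} 35, 73--101.
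\item Ibrahim, J.G., Chen, M.-H. (2000). Power prior distributions for regression models. {\em Statist. Sci.} 15, 46--60.
\item Kaizer, A.M., Koopmeiners, J.S., Hobbs, B.P. (2018). Bayesian hierarchical modeling based on multisource exchangeability. {\em Biostatistics} 19, 169--184.
\item Kopp-Schneider, A., Calderazzo, S., Wiesenfarth, M. (2020). Power gains by using external information in clinical trials are typically not possible when requiring strict type I error control. {\em Biom. J.} 62, 361--374.
\item Marusic, J., Avella Medina, M., Rush, C. (2025). A theoretical framework for M-posteriors: frequentist guarantees and robustness properties. arXiv:2510.01358.
\item Neuenschwander, B., Branson, M., Spiegelhalter, D.J. (2009). A note on the power prior. {\em Stat. Med.} 28, 3562--3566.
\item O'Hagan, A. (1979). On outlier rejection phenomena in Bayes inference. {\em J. R. Stat. Soc. B} 41, 358--367.
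\item Pawel, S., Aust, F., Held, L., Wagenmakers, E.-J. (2023). Normalized power priors always discount historical data. {\em Stat} 12, e591.
\item Shen, Y., Carvalho, L.M., Psioda, M.A., Ibrahim, J.G. (2023). Optimal priors for the discounting parameter of the normalized power prior. arXiv:2302.14230.
\item Shen, Y., Psioda, M.A., Carvalho, L.M., Ibrahim, J.G. (2024). ANPP: the adapted normalized power prior for borrowing information from multiple historical datasets in clinical trials. arXiv:2404.02453.
\item Tucker, A.W. (1956). Dual systems of homogeneous linear relations. In {\em Linear Inequalities and Related Systems}, Princeton University Press, 3--18.
\item Ye, K., Han, Z., Duan, Y., Bai, T. (2022). Normalized power prior Bayesian analysis. {\em J. Statist. Plann. Inference} 216, 29--50. arXiv:2204.05615.
\end{list}}

\appendix
\section{Proofs of the Theorems}\label{app}

For the theorems of Section~\ref{sec:opt}, the priors are translation equivariant, so we take the true parameter to be $0$. We rescale so that $n=1$ and $N=\rho$. Write $e_1$ for the first coordinate vector and
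\[
\psi(u)=u\sqrt{\log(e/u)},\qquad
\mathcal L_\theta(x)=e^{\theta'x-\|\theta\|^2/2},\qquad
M(x)=\frac{\int\|\theta\|\mathcal L_\theta(x)\,\pi(d\theta)}{\int\mathcal L_\theta(x)\,\pi(d\theta)} .
\]
The function $\psi$ is increasing on $[0,1]$, with $\psi(0)=0$. The following two lemmas compare posterior and prior first moments. In both, $X\sim N_p(0,I)$ and $\pi$ is fixed. They will be applied conditionally on the historical data.

\begin{lem}\label{le:up}
Let $\pi=(1-\eta)\pi_1+\eta\pi_2$, where $\pi_1,\pi_2$ are probability measures and $0\le\eta\le1/2$. Put $r=\int\|\theta\|d\pi_1$. Then $EM(X)\le C\{r+\psi(\eta)\}$.
\end{lem}

\begin{proof}
By Markov's inequality, $\pi\{\|\theta\|\le2r\}\ge1/4$. Hence the denominator of $M(x)$ is at least $\frac14e^{-2r\|x\|-2r^2}$. For $\|\theta\|\ge4\|x\|$ we have $\|\theta\|\mathcal L_\theta(x)\le Ce^{-\|\theta\|^2/8}$. Splitting the numerator at radius $4\|x\|+8r$ gives
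\begin{equation}\label{eq:point}
M(x)\le4\|x\|+8r+C .
\end{equation}
This settles the case $r\ge1$, and the case $r=\eta=0$ is trivial. Otherwise put $u=r+\eta<3/2$ and $\lambda=8\sqrt{\log(e/u)}$, so that $r\lambda\le C$.

Let $E_\theta$ denote expectation under $N_p(\theta,I)$. The part of the numerator with $\|\theta\|\le\lambda$ contributes to $EM(X)$ at most
\[
4\int_{\|\theta\|\le\lambda}\|\theta\|\,E_\theta e^{2r\|X\|+2r^2}d\pi\le C(r+\eta\lambda)\le C\{r+\psi(\eta)\}.
\]
On the event $\|X\|\le\lambda/4$, the remaining part contributes at most $Ce^{-\lambda^2/8}$. By (\ref{eq:point}), the event $\|X\|>\lambda/4$ contributes at most $Ce^{-\lambda^2/64}$. Both terms are at most $Cu$.
\end{proof}

\begin{lem}\label{le:low}
Let $\pi$ be a measure with proper posteriors and $\pi\{\|\theta\|\le1\}\le A$. For $\lambda\ge1$,
\[
EM(X)\ge c(p,A)\min\Big\{\int_{\|\theta\|\le\lambda}\|\theta\|d\pi,\ e^{-2\lambda^2}\Big\}.
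\]
\end{lem}

\begin{proof}
Let $\bar\lambda=\lambda+2\sqrt p$, and let $G(x)$ be the numerator of $M(x)$. Suppose $\|x\|\le\bar\lambda$. The set $\|\theta\|\le1/\lambda$ contributes at most $Ae^{\bar\lambda/\lambda}\le C$ to the denominator, and its complement contributes at most $\lambda G(x)$. Hence $M\ge G/(C+\lambda G)$.

Scale down the measure $\|\theta\|1\{\|\theta\|\le\lambda\}\pi(d\theta)$, if necessary, to obtain a measure $\nu$ whose mass is the minimum in the statement. Put $G_1(x)=\int\mathcal L_\theta(x)d\nu\le G(x)$. For $\|x\|\le\bar\lambda$ we have $\lambda G_1(x)\le\lambda e^{-2\lambda^2+\bar\lambda^2/2}\le C$, and so $M(x)\ge cG_1(x)$. Finally,
\[
E[G_1(X);\|X\|\le\bar\lambda]=\int P_\theta(\|X\|\le\bar\lambda)\,d\nu\ge\tfrac34\nu(\R^p).\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:cube}(a):}
Put $u_0=\{\varepsilon/(\rho L)\}^{1/3}\le1$. Since $\log(e/u_0)\asymp L$,
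\begin{equation}\label{eq:u0}
\psi(u_0)\asymp(\varepsilon/\rho)^{1/3}L^{1/6}=\{\varepsilon/(\rho u_0)\}^{1/2}.
\end{equation}
We must show that $\inf_Q\Risk_k(\pi_Q)\asymp\psi(\varepsilon)+\psi(u_0)$.

\emph{Upper bound.} The stated value is $s=\max\{1,\lfloor u_0/(2\varepsilon)\rfloor\}$. Thus $s\ge u_0/(4\varepsilon)$ and $s\varepsilon\le\max(\varepsilon,u_0/2)\le1/2$. The prior is an average of normal laws indexed by the subsets of size $s$. A fraction $\eta\le s\varepsilon$ of these subsets contains a corrupted study.

Let $\pi_1$ be the average over the other subsets. Its first moment is at most twice the first moment of the prior computed from the uncorrupted data. The expectation of the latter is at most $2\sqrt{p/(s\rho)}$. Lemma~\ref{le:up} and (\ref{eq:u0}) give
\[
\Risk_k(\pi_Q)\le C\{(s\rho)^{-1/2}+\psi(s\varepsilon)\}\le C\{\psi(\varepsilon)+\psi(u_0)\}.
\]

\emph{Lower bound.} Fix $Q$, and write $\Risk=\Risk_k(\pi_Q)$. Put
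\[
W=\rho|\delta|,\qquad B=\frac W{1+W},\qquad b=(1+W)^{-1/2}.
\]
Multiplying $Q$ by a constant does not change the posterior. We may therefore assume that $R(d\delta)=B^{p/2}Q(d\delta)$ is a probability measure. The prior mass of the unit ball is then at most $\int\min(1,CW^{p/2})dQ\le C$, so Lemma~\ref{le:low} applies.

Shift a set $\mathcal I$ of $k$ studies by $\Delta e_1$, where $\Delta\ge0$, and let $w_{\mathcal I}=\sum_{j\in \mathcal I}\delta_j/|\delta|$. Then $\bar Y_\delta=\xi_\delta+w_{\mathcal I}\Delta e_1$, where $\xi_\delta$ is centered normal with variance at most $1/W$ in each coordinate. Given $\delta$, the prior is the law of $\theta=w_{\mathcal I}\Delta e_1+t$ with $t\sim N_p(\xi_\delta,W^{-1}I)$.

Suppose that $\|\xi_\delta\|\le2\sqrt{p/W}$. Then the density of $t$ is at least $cW^{p/2}$ on the ball $\|t\|\le b$. The cap $\{\|t\|\le b,\ t_1\ge b/2\}$ therefore has probability at least $cB^{p/2}$. On this cap, $(w_{\mathcal I}\Delta+b)/2\le\|\theta\|\le w_{\mathcal I}\Delta+1$. For any $\lambda\ge0$ it follows that
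\[
\int_{\|\theta\|\le\lambda+1}\|\theta\|d\pi_Q\ge c\int1\{\|\xi_\delta\|\le2\sqrt{p/W}\}\,1\{w_{\mathcal I}\Delta\le\lambda\}(w_{\mathcal I}\Delta+b)\,dR .
\]
For each $\delta$, the first indicator vanishes with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$ the integral on the right is at least half of
\[
T_{\mathcal I}=\int1\{w_{\mathcal I}\Delta\le\lambda\}(w_{\mathcal I}\Delta+b)\,dR .
\]
Lemma~\ref{le:low} now gives
\begin{equation}\label{eq:master}
\Risk\ge c\min\{T_{\mathcal I},\ e^{-2(\lambda+1)^2}\}.
\end{equation}
The choice $\Delta=\lambda=0$ yields
\begin{equation}\label{eq:spread}
\Risk\ge c\int(1+\rho|\delta|)^{-1/2}dR .
\end{equation}

Next, for real $s\in[1,1/\varepsilon]$, let $\mathcal D_s=\{\delta:\max_j\delta_j\le|\delta|/s\}$. The set $\mathcal D_1$ is the whole parameter space of $\delta$, and $\mathcal D_s\supset\{|\delta|\ge s\}$. Let $E_{\mathcal I}$ average over all sets $\mathcal I$ of size $k$. Then
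\begin{equation}\label{eq:mom}
E_{\mathcal I}w_{\mathcal I}=\varepsilon\quad\text{for all }\delta,\qquad
E_{\mathcal I}w_{\mathcal I}^2\le\varepsilon/s+\varepsilon^2\le2\varepsilon/s\quad\text{for }\delta\in\mathcal D_s .
\end{equation}
Hence $E_{\mathcal I}[w_{\mathcal I};w_{\mathcal I}\le4/s]\ge\varepsilon/2$ on $\mathcal D_s$.

Take $\lambda=\frac14\sqrt{\log\{e/(s\varepsilon)\}}$ and $\Delta=\lambda s/4$. Then some $\mathcal I$ has $T_{\mathcal I}\ge\lambda s\varepsilon R(\mathcal D_s)/8$. Also $e^{-2(\lambda+1)^2}\ge c(s\varepsilon)^{1/4}\ge c\psi(s\varepsilon)$. Thus (\ref{eq:master}) gives
\begin{equation}\label{eq:bias}
\Risk\ge c\,R(\mathcal D_s)\,\psi(s\varepsilon).
\end{equation}

With $s=1$ we obtain $\Risk\ge c\psi(\varepsilon)$, which finishes the proof if $u_0\le\varepsilon$. Otherwise take $s=u_0/\varepsilon$. If $R(\mathcal D_s)\ge1/2$, then (\ref{eq:bias}) gives $\Risk\ge c\psi(u_0)$. If not, then $R\{|\delta|<s\}\ge1/2$, and (\ref{eq:spread}) and (\ref{eq:u0}) give $\Risk\ge c(\rho s)^{-1/2}\ge c\psi(u_0)$. \qed

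\medskip
\noindent\textbf{Proof of Theorem \ref{th:cube}(b):}
Keep the preceding notation, write $\bar\Risk=\bar\Risk_k(\pi_Q)$, and let $\langle\cdot\rangle$ denote integration against $R$. With $z=\bar Y_\delta-X$ and $\omega(z)=e^{-B\|z\|^2/2}$, the posterior mean is
\[
\hat\theta=X+\langle Bz\omega\rangle/\langle\omega\rangle .
\]
Put $v=\langle1-B\rangle>0$, and note that $E\,B\|\xi_\delta\|^2\le p(1-B)$.

First take no corruption. The derivative $\partial\hat\theta_1/\partial x_1$ equals the posterior variance of $\theta_1$. This variance is at least $\langle(1-B)\omega\rangle/\langle\omega\rangle\ge\langle(1-B)\omega\rangle$. For fixed $\|x\|\le2$, Jensen's inequality gives $E\omega\ge c$, where the expectation is over the historical data. Hence $E\{\hat\theta_1(x+e_1)-\hat\theta_1(x)\}\ge cv$ for $\|x\|\le1$. Integrating over this ball gives
\begin{equation}\label{eq:v}
\bar\Risk\ge cv .
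\end{equation}

Let $\eta>0$ be a small constant depending only on $p$. If $v>\eta^2$, then (\ref{eq:v}) proves the claim. Otherwise put
\[
s=\min\big\{1/\varepsilon,\ \max\{1,\eta/(2\rho v)\}\big\},\qquad\Delta=\eta s .
\]
Then $R(\mathcal D_s^c)\le\eta$. This is clear for $s=1$, and for $s>1$ it follows from $R\{|\delta|<s\}\le v(1+\rho s)\le\eta$.

Let $z$ refer to the uncorrupted data, and consider the event $\mathcal E=\{\langle B\|z\|^2\rangle\le\eta\}$. It contains the intersection of the independent events $\|X\|^2\le\eta/4$ and $\langle B\|\xi_\delta\|^2\rangle\le\eta/4$. The second has probability at least $1-4p\eta$, so $P(\mathcal E)\ge c$.

On $\mathcal E$, the number $\zeta=\langle Bz_1\omega\rangle/\langle\omega\rangle$ satisfies $|\zeta|\le1$. The function $\chi(z)=(Bz_1-\zeta)\omega(z)$ has $\langle\chi\rangle=0$. Its first two derivatives in $z_1$ are bounded by an absolute constant, and
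\[
\langle\partial_1\chi\rangle=\langle B\omega\rangle-\langle B^2z_1^2\omega\rangle+\zeta^2\langle\omega\rangle\ge1-3\eta .
\]
Let $\hat\theta^{\mathcal I}$ be the posterior mean after the studies in $\mathcal I$ are shifted by $\Delta e_1$, and put $z^{\mathcal I}=z+w_{\mathcal I}\Delta e_1$. Then
\[
|\hat\theta_1^{\mathcal I}-\hat\theta_1|=\frac{|\langle\chi(z^{\mathcal I})\rangle|}{\langle\omega(z^{\mathcal I})\rangle}\ge\langle\chi(z^{\mathcal I})\rangle .
\]
For $t\ge0$ we have $\chi(z+te_1)\ge\chi(z)+t\,\partial_1\chi(z)-C\min(t,t^2)$. Use the quadratic remainder on $\mathcal D_s$ and the linear one elsewhere. By (\ref{eq:mom}), on $\mathcal E$,
\[
E_{\mathcal I}|\hat\theta_1^{\mathcal I}-\hat\theta_1|\ge\varepsilon\Delta\{1-3\eta-CR(\mathcal D_s^c)-2C\Delta/s\}\ge\varepsilon\Delta/2
\]
if $\eta$ is small enough. The triangle inequality gives
\[
\bar\Risk\ge c\varepsilon s\ge c\min\big\{1,\max\{\varepsilon,\varepsilon/(\rho v)\}\big\}.
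\]
Since $\max\{v,\varepsilon/(\rho v)\}\ge\sqrt{\varepsilon/\rho}$, this bound and (\ref{eq:v}) prove the claim. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th:sw}:}
By Lemma~\ref{le:up} with $\eta=0$, the upper bound follows if the prior $\pi_{\SW}$ has expected first moment at most $Cr_k$. To show this, use units of $N^{-1/2}$. The uncorrupted values $Y_j$ are then $N_p(0,I)$. Denote the reported values by $\tilde Y_j$.

From (\ref{eq:g}) we have $g(t)\asymp(1+\|t\|)^{-(p+2)}$. The same estimate with $p+2$ in place of $p$ gives $\|\nabla\log g\|\le C$. Therefore
\begin{equation}\label{eq:beta}
\beta(t):=\sup_y\frac{g(y-t)}{g(y)}\le\min\{e^{C\|t\|},\ C(1+\|t\|)^{p+2}\},\qquad
\inf_y\frac{g(y-t)}{g(y)}=\frac1{\beta(t)} .
\end{equation}

Let $\phi$ be the standard normal density, and put
\[
\kappa(t)=E\frac{g(Y_1-t)}{g(Y_1)}=\int g(y-t)\frac{\phi(y)}{g(y)}dy .
\]
Both $g$ and $\phi/g$ are radial and strictly decreasing in $\|y\|$; for the latter, this is because $\delta\le1$ in (\ref{eq:g}). Write each function as a mixture of indicators of centered balls, as in Anderson (1955). Two balls overlap most when they are concentric, and strictly so when their radii differ by less than the shift. Hence $\kappa(t)<\kappa(0)=1$ for $t\ne0$.

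The function $\kappa$ is smooth and radial, and its Laplacian at $0$ equals $-\int\nabla g\cdot\nabla(\phi/g)<0$. So for every $T$ there is $c_T>0$ such that
\begin{equation}\label{eq:kappa}
\kappa(t)\le e^{-c_T\|t\|^2}\quad(\|t\|\le T),\qquad
\kappa(t)\le C(1+\|t\|)^{-(p+2)}\quad(t\in\R^p).
\end{equation}
The second bound follows from $1+\|t\|\le(1+\|y\|)(1+\|y-t\|)$.

The prior density is proportional to $\Psi(t)=\prod_jg(\tilde Y_j-t)/g(\tilde Y_j)$. The function $\log g(t)+\|t\|^2/2$ is convex, being the logarithm of a mixture of log-convex functions. Thus $\Psi(t)\Psi(-t)\ge e^{-m\|t\|^2}$, and the arithmetic--geometric mean inequality gives $\int\Psi\ge(2\pi/m)^{p/2}$ for all data. On the other hand, (\ref{eq:beta}) gives
\[
\Psi(t)\le\beta(t)^{2k}\prod_j\frac{g(Y_j-t)}{g(Y_j)},
\]
whichever studies were replaced. Consequently, for any $r\ge0$,
\begin{equation}\label{eq:first}
E\int\|t\|d\pi_{\SW}\le r+Cm^{p/2}\int_{\|t\|>r}\|t\|\,\kappa(t)^m\beta(t)^{2k}dt .
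\end{equation}

Since $m-2k\ge\max(1,2\gamma m)$, the polynomial bounds in (\ref{eq:beta}) and (\ref{eq:kappa}) give
\[
\kappa(t)^m\beta(t)^{2k}\le C^m(1+\|t\|)^{-(p+3/2)-\gamma m}.
\]
Choose $T=T(p,\gamma)$ so large that the right side is at most $e^{-m}(1+\|t\|)^{-(p+3/2)}$ for $\|t\|>T$. This region contributes at most $Cm^{p/2}e^{-m}\le C/\sqrt m$ to (\ref{eq:first}).

For $\|t\|\le T$, we have $\kappa(t)^m\beta(t)^{2k}\le\exp(-c_Tm\|t\|^2+2Ck\|t\|)$. This is at most $\exp(-c_Tm\|t\|^2/2)$ when $\|t\|>r:=4Ck/(c_Tm)$. So this region also contributes at most $C/\sqrt m$. The expected first moment is therefore at most $C(k/m+1/\sqrt m)$, as required.

The lower bound is the standard two-point argument, which we give in the original units. Compare $\theta=0$ with $\theta=\Delta e_1$. It suffices to make the total variation distance between the two laws of the reported data at most $1/2$, since the risk is then at least $c\Delta$. Without corruption this holds for $\Delta=(n+mN)^{-1/2}\ge(2mN)^{-1/2}$.

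Now let $\Delta=k/(4m\sqrt N)$. Couple each $Y_j\sim N_p(\Delta e_1,N^{-1}I)$ with a copy distributed as $N_p(0,N^{-1}I)$, so that they differ with probability at most $k/(8m)$. With probability at least $7/8$, at most $k$ pairs differ, and the corruption replaces those values by their copies. The two laws of $X$ are within $1/8$ of each other in total variation. The total distance is thus at most $1/4$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th:two}:}
Take $n=1$ and put $\tau=\sqrt{m\rho}\ge1$.

(a) Since $\int\|t\|g(t)dt<\infty$, the convolution increases the first moment of $\pi_{\SW}$ by at most $C/\tau$. Apply Lemma~\ref{le:up} and the preceding proof.

(b) By (\ref{eq:beta}), the ratio $\pi^\dagger(X+t)/\pi^\dagger(X)$ lies between $1/\beta(\tau t)$ and $\beta(\tau t)$. Hence, for all data, the posterior density of $t=\theta-X$ is at most
\[
C\tau^{2p+4}(1+\|t\|)^{p+2}e^{-\|t\|^2/2}.
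\]
Split its first moment at $\|t\|^2=4(2p+4)\log(e\tau)$. This bounds the moment by $C\sqrt{\log(e\tau)}$, and $E\|X\|\le\sqrt p$.

(c) Let the reported historical means be $N_p(0,\rho^{-1}I)$, and let the current parameter be $0$ or $\Delta e_1$, where $\Delta^2=\frac12\log\tau$. Under the first value, the event $\|\hat\theta\|>\Delta/2$ has probability at most $2A/(\tau\Delta)$. By the Cauchy--Schwarz inequality, its probability under the second is at most $\{2A/(\tau\Delta)\}^{1/2}e^{\Delta^2/2}$. This is below $1/2$ for large $\tau$, so the risk at $\Delta e_1$ is at least $\Delta/4$. \qed

\medskip
For the results of Section~\ref{sec:limit}, it suffices to treat deterministic sequences of likelihoods that satisfy (C1)--(C3) with ordinary limits and have convergent $Z$ and $Z_j$. Indeed, suppose that convergence in probability failed. By tightness we could then select one sample point for each $n$, along a subsequence, for which these conditions hold and the conclusion fails. From here on, constants may depend on the sequence, and $n$ is large.

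\begin{lem}\label{le:out}
Consider a group of studies such that $d'u_j>0$ for all of them and some $d\in\R^p$. Let $Q$ have density $\tilde q(\delta)\prod_j\delta_j^{a_j-1}$, with $\tilde q$ continuous and $\tilde q(0)>0$. Let $G=\pi_Q/\pi_0$ denote the integral in (\ref{eq:global}) for this group, and put $a=\sum_ja_j$. On a fixed ball around $\theta^*$, we have $G\ge cn^{-a}$ and $\|\nabla\log G\|\le C$.
\end{lem}

\begin{proof}
By (C1) and (C2), $\ell_j(\theta^*+td)-\ell_j(\theta^*)\ge cn$ for a small fixed $t>0$, and $\|\nabla\ell_j\|\le Cn$ near $\theta^*$. So there are fixed balls around $\theta^*$ and $\theta^*+td$ such that each $\ell_j$ is larger on the second ball than on the first by at least $cn$. The second ball has positive $\pi_0$-mass. Together with (C3), this gives on the first ball
\[
e^{-Cn|\delta|}\le\frac{\prod_jL_j(\theta)^{\delta_j}}{C(\delta)}\le Ce^{-cn|\delta|}.
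\]
The gradient of the middle expression has norm at most $Cn|\delta|e^{-cn|\delta|}$. Integrating against $Q$ gives $G\ge cn^{-a}$ and $\|\nabla G\|\le Cn^{-a}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:limit}:}
Let $U\delta=\sum_j\delta_ju_j$, and define
\[
\Lambda(h)=\ell(\theta^*+h/\sqrt n)-\ell(\theta^*),\qquad
\Lambda_\delta(h)=\sum_j\delta_j\{\ell_j(\theta^*+h/\sqrt n)-\ell_j(\theta^*)\}.
\]
The conditional prior density of $h$ given $\delta$ is $f_n(h\mid\delta)\propto e^{\Lambda_\delta(h)}\pi_0(\theta^*+h/\sqrt n)$. Fix a small $\eta>0$. By (C1), (C2) and concavity, $\Lambda(h)\to Z'h-h'Jh/2$, and
\begin{equation}\label{eq:cur}
e^{\Lambda(h)}\le Ce^{-c\|h\|^2}\quad(\|h\|\le\eta\sqrt n),\qquad
e^{\Lambda(h)}\le e^{-cn}\quad(\|h\|>\eta\sqrt n).
\end{equation}

We also have, uniformly over $\delta\in[0,1]^m$,
\begin{equation}\label{eq:dom}
f_n(h\mid\delta)\le C\exp(C\|h\|-c\sqrt n\|U\delta\|)\qquad(\|h\|\le\eta\sqrt n).
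\end{equation}
To see this, let $D=\nabla\Lambda_\delta(h)$, so that $\|D-\sqrt nU\delta\|\le C(1+\|h\|)$. Consider the ball of radius $1/2$ centered at $h+D/\|D\|$, with any unit vector in place of $D/\|D\|$ if $D=0$. On this ball $\pi_0$ is bounded below, and $\Lambda_\delta\ge\Lambda_\delta(h)+\|D\|/2-C$. Restricting the normalizing integral to the ball proves (\ref{eq:dom}).

Tucker's (1956) theorem states that there are $\delta\ge0$ and $d\in\R^p$ with $U\delta=0$, $d'u_j\ge0$ and $\delta_j+d'u_j>0$ for all $j$. By the definition of $S$, this $\delta$ vanishes outside $S$. By convexity and scaling, there is $\delta^\circ\in F$ with $0<\delta_j^\circ<1$ for all $j\in S$. Since $d'U\delta^\circ=0$, we obtain
\begin{equation}\label{eq:tucker}
d'u_j=0\quad(j\in S),\qquad d'u_j>0\quad(j\notin S).
\end{equation}

Suppose first that $F=\{0\}$. Then Lemma~\ref{le:out} applies to all studies. The posterior density of $h$ is proportional to
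\[
e^{\Lambda(h)}\,\pi_0(\theta^*+h/\sqrt n)\,G(\theta^*+h/\sqrt n)/G(\theta^*).
\]
The ratio of the values of $G$ tends to one and is bounded on $\|h\|\le\eta\sqrt n$. Since $G\pi_0$ is a probability density, the region $\|h\|>\eta\sqrt n$ has mass at most $Cn^{a+p/2}e^{-cn}$. Dominated convergence proves the claim with $K\equiv1$.

Now suppose that $F\ne\{0\}$. Let $\mathcal N=\{x\in\R^S:\sum_{j\in S}x_ju_j=0\}$, so that $F$ is identified with $\mathcal N\cap[0,1]^S$. Change variables by
\[
\delta_S=x+y/\sqrt n,\qquad\delta_{S^c}=s/\sqrt n,\qquad x\in\mathcal N,\quad y\in\mathcal N^\perp,\quad s\ge0 .
\]
The variable $x$ ranges over a bounded set. The map $y\mapsto v=\sum_{j\in S}y_ju_j$ is an isomorphism from $\mathcal N^\perp$ onto $V$, and
\[
\sqrt nU\delta=t:=v+\sum_{j\notin S}s_ju_j .
\]
By (\ref{eq:tucker}), $d't\ge c\|s\|$. It follows that $\|t\|\ge c(\|y\|+\|s\|)$. In the new variables,
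\[
Q(d\delta)=c_n\,\tilde q(\delta)\,1\{\delta\in[0,1]^m\}\prod_{j\notin S}s_j^{a_j-1}\,dx\,dy\,ds,\qquad
c_n=n^{-(\dim V+\sum_{j\notin S}a_j)/2}.
\]

Because $\mathcal N$ contains $\delta^\circ$, almost every $x\in\mathcal N$ lies either inside the open cube or outside the closed cube. In the second case the indicator is eventually zero. In the first case $\delta\to(x,0)$ and
\[
\Lambda_\delta(h)\to h'(Z_x+t)-h'H_xh/2
\]
locally uniformly, with $H_x$ positive definite. By concavity, $\Lambda_\delta(h)\le C-c\|h\|$ for all large $n$, with constants depending on $(x,y,s)$. The normalizing integrals therefore converge, and $f_n(h\mid\delta)\to f(h\mid x,t)$.

Consider the unnormalized joint posterior $c_n^{-1}e^{\Lambda(h)}f_n(h\mid\delta)\,dh\,Q(d\delta)$. By (\ref{eq:cur}) and (\ref{eq:dom}), its density on $\|h\|\le\eta\sqrt n$ is at most
\[
C\exp(-c\|h\|^2-c\|y\|-c\|s\|)\prod_{j\notin S}s_j^{a_j-1},
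\]
which is integrable. Its mass on $\|h\|>\eta\sqrt n$ is at most $e^{-cn}/c_n\to0$. Hence it converges in $L^1$, and by (C4) the limit has positive mass. Integrating out $(x,y,s)$ gives a constant multiple of $\exp(Z'h-h'Jh/2)K(h)$.

The same envelope holds for the limit density, uniformly over bounded scores. The limit is therefore continuous in $L^1$ as a function of $(Z,Z_1,\dots,Z_m)$. So the scores at sample size $n$ may be used in place of their limits. \qed

\medskip
\noindent\textbf{Proof of Result 3:}
Rescale $\theta$ so that $J=1$ and $J_1=\rho$. In the limit, $Z$ and $\xi=Z_1/\sqrt\rho$ are independent standard normal variables. We have $S=\{1\}$, $V=\{0\}$ and $u_2>0$. Integrating over $s_2$ in (\ref{eq:K}) gives
\[
K(h)\propto\int_0^1\delta\,\Phi\{\sqrt\delta(\sqrt\rho\,h-\xi)\}\,d\delta,
\]
which does not involve $u_2$. The limiting posterior probability of $h>0$ is
\[
P(Z,\xi)=\frac{\int_0^\infty\phi(h-Z)K(h)dh}{\int_{-\infty}^\infty\phi(h-Z)K(h)dh}.
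\]
It is continuous, and strictly increasing in $Z$, so $\alpha(\rho)=\Pr\{P(Z,\xi)>1-\alpha\}$.

Since $K$ is strictly increasing, $P(Z,\xi)>\Phi(Z)$ everywhere. By continuity, the rejection event contains $\{\Phi(Z)>1-\alpha\}$ and a further set of positive probability. Hence $\alpha(\rho)>\alpha$. As $\rho\to\infty$, the integral defining $K(h)$ tends to $\frac12 1\{h>0\}$ for $h\ne0$. Thus $P(Z,\xi)\to1$ everywhere, and $\alpha(\rho)\to1$.

With study 2 alone, $F=\{0\}$ and the limiting posterior probability is $\Phi(Z)$. With study 1 alone, the limiting posterior probability tends to $\int_0^1\Phi(\sqrt\delta\,\xi)d\delta$ as $\rho\to\infty$. This is at most $1/2$ for $\xi\le0$ and strictly less than $\Phi(\xi)$ for $\xi>0$. The corresponding rejection probability is therefore strictly less than $\alpha$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th:swlimit}:}
If $u_j\ne0$, apply Lemma~\ref{le:out} to study $j$ alone, with $d=u_j$. It shows that $g_j(\theta^*)\ge cn^{-a_j}$. It also shows that $g_j(\theta^*+h/\sqrt n)/g_j(\theta^*)$ tends to one and is bounded on $\|h\|\le\eta\sqrt n$.

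If $u_j=0$, let $f_n$ refer to study $j$ alone. By (\ref{eq:dom}) and dominated convergence,
\[
n^{-p/2}\pi_0(\theta^*+h/\sqrt n)\,g_j(\theta^*+h/\sqrt n)=\int_0^1f_n(h\mid\delta)\,q_j(\delta)\,d\delta\to K_j(h).
\]
The left side is at most $Ce^{C\|h\|}$ on $\|h\|\le\eta\sqrt n$.

Finally, $(L_j/\sup L_j)^\delta\ge L_j/\sup L_j$ for $\delta\in[0,1]$. By (C3), this implies $g_j\le\sup L_j/C_j(1)=e^{o(n)}$ on all of $\Theta$. The factors used to rescale the $g_j$ above are at most polynomial in $n$. So, by (\ref{eq:cur}), the region $\|h\|>\eta\sqrt n$ has rescaled posterior mass $e^{-cn+o(n)}$. On its complement dominated convergence applies, and gives a limit proportional to $\exp(Z'h-h'Jh/2)\prod_{j:u_j=0}K_j(h)$. Continuity in the scores follows as in the proof of Theorem~\ref{th:limit}. \qed

\end{document}
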